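\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\pow}{\operatorname{pow}}

\begin{document}

\title{Exact Minimax Design of A/B Tests Controlling False Discovery Rates and Power under Unknown Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online experiments are judged on many dependent metrics. Designs that control both the false discovery rate (FDR) and average power usually require a model for that dependence, and their guarantees can fail when the model is wrong. In this paper, we solve the design problem without such a model. For any number of metrics, any marginal power curves, and any finitely supported design prior, we find the largest average power that can be guaranteed under every dependence structure. The maximum is over all procedures with the Benjamini--Yekutieli form of FDR guarantee. We give an optimal procedure and an explicit least favourable joint distribution. We also find the exact optimum over all nonrandomized procedures with FDR at most $q$; it equals the guaranteed power of the uncorrected Benjamini--Hochberg procedure. For normal statistics, we obtain a sample size formula that depends on the number of metrics only through the proportion of true effects. In our large-scale examples, protection against all dependence costs 11\% to 16\% more observations than Benjamini--Hochberg needs under independence.
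\end{abstract}

\section{Introduction}\label{sec:intro}

An A/B test compares two versions of a product on $K$ metrics. Before it is launched, the experimenter must choose a sample size and a rule for declaring which metrics have improved. Two natural requirements are that the false discovery rate (FDR) be at most $q$ and that average power, the expected proportion of true effects that are discovered, be at least $1-\beta$. The central question of design is how few observations suffice, and with which rule.

The answer depends on how the metrics are related. Classical sample size formulas assume independence or weak dependence \citep{jung2005}. \citet{hagar} accommodate a specified dependence structure. They threshold posterior probabilities and calibrate the thresholds by simulating from a joint model for the metrics. \citet{karabatsos2026} averages power over a prior on correlation matrices. In each case, the power guarantee is tied to the assumed joint model, and the decision rule is taken from a family fixed in advance. Dependence cannot safely be ignored either. The procedure of \citet{bh1995}, which we call BH, can lose FDR control even for two-sided normal tests \citep{dobriban2026}, and by an unbounded factor as $q\to0$ \citep{lei2026}.

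Many procedures control the FDR under arbitrary dependence. They include that of \citet{by2001}, which we call BY, the reshaped step-up procedures of \citet{br2008}, e-BH \citep{wang2022}, their randomized versions \citep{xu2023,bai2026,bose2026}, and closed procedures \citep{xu2025}. That literature shows how to enlarge the set of discoveries and which procedures are admissible \citep{sun2026}. Results on optimal power include maximin procedures for a few independent tests \citep{rosset2022} and minimax rates for many independent tests \citep{rabinovich2020}. To our knowledge, the best power that can be \emph{guaranteed} under unknown dependence has not been determined. That quantity is what fixes the sample size.

In this paper, we determine it exactly. Our main theorem holds for every $K$ and requires no asymptotic approximation. It shows that an explicit class of rules is complete, gives the worst-case power of each rule in the class, and identifies the best one. Its key step is that a one-parameter family of joint distributions contains a worst case for every one of these rules.

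The article proceeds as follows. Section \ref{sec:prelim} defines the design criteria. Section \ref{sec:lf} constructs the least favourable distribution and states the main theorem. Section \ref{sec:design} treats two other classes of procedures and converts the theory into sample sizes. Section \ref{sec:ex} gives examples, and Section \ref{sec:disc} discusses what remains open. All proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Set-Up}

The evidence about metric $k$ is summarized by $P_k\in[0,1]$, and $\bP=(P_1,\dots,P_K)$. If metric $k$ is null, we assume that $P_k$ is \emph{super-uniform}: $\Pr(P_k\le t)\le t$ for all $t\in[0,1]$. In a Bayesian A/B test, $P_k$ is $1-\Pr(H_{1,k}\mid data)$, recalibrated if necessary to have this property. A cutoff $t$ for $P_k$ then plays the role of a decision threshold $\gamma=1-t$.

A \emph{procedure} is a measurable map from $\bP$ and an independent variable $U\sim\mathcal U(0,1)$ to a set of discoveries $\cR\subseteq\{1,\dots,K\}$. It is \emph{nonrandomized} if it does not use $U$. We do not require symmetry or monotonicity. Our only convention is that a metric with $P_k=1$ is never a discovery. This excludes, for instance, ignoring the data and declaring every metric with probability $q$. The upper bounds in Theorems \ref{thm2} and \ref{thm3} do not use this convention.

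Let $V$ be the number of false discoveries. We call a procedure \emph{valid} if
\begin{equation}\label{eq:valid}
\mathrm{FDR}=\E\left[\frac{V}{\max\{|\cR|,1\}}\right]\le \frac{qK_0}{K}
\end{equation}
for every set of $K_0$ null metrics and every joint distribution of $\bP$ whose null coordinates are super-uniform. This is the guarantee provided by BY and by reshaped step-up procedures. It bounds the Bayesian FDR of \citet{hagar} by $q$ under every design prior. We also consider the weaker requirement in which the right side of (\ref{eq:valid}) is replaced by $q$. We call such procedures \emph{$q$-valid}.

A \emph{scenario} $(T,G)$ describes the effects to be detected. Here $T\in\{1,\dots,K\}$ is a lower bound on the number of true effects. The \emph{power curve} $G$ is the distribution function of a law on $(0,1)$, and $G(t)$ is the average probability that a true effect gives $P_k\le t$. The sample size enters only through $G$. We write $\bar G=1-G$, with $\bar G(t)=0$ for $t\ge1$.

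Formally, let $\cT$ be the possibly random set of true effects. Let $\cA(T,G)$ contain all joint distributions of $(\cT,\bP)$ for which $|\cT|\ge T$, the null coordinates are super-uniform given $\cT$, and
\[
\E\left[\frac1{|\cT|}\sum_{k\in\cT}\I\{P_k\le t\}\right]\ge G(t)\quad\text{for all }t.
\]
Different metrics may therefore have different effect sizes. The \emph{guaranteed power} of a procedure is
\[
\pow(\cR;T,G)=\inf_{\cA(T,G)}\E\left[\frac{|\cR\cap\cT|}{|\cT|}\right].
\]

Uncertainty about the number and size of the effects is expressed by a design prior $\Psi$. It assigns probabilities $\psi_s$ to scenarios $(T_s,G_s)$, $s=1,\dots,J$. The procedure does not know which scenario holds, and the dependence may differ between scenarios. Our target is
\begin{equation}\label{eq:target}
\Pi=\sup_{\cR\text{ valid}}\ \sum_{s=1}^J\psi_s\pow(\cR;T_s,G_s).
\end{equation}
The minimax sample size is the smallest one for which $\Pi\ge1-\beta$.

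\subsection{A Class of Decision Rules}

Let $\cM$ be the set of finite measures $\mu$ on $[0,1]$ with $\int t\,\mu(dt)\le q/K$. For $\mu\in\cM$, put $\varphi(p)=\mu([p,1])$ for $p<1$ and $\varphi(1)=0$. Define
\begin{equation}\label{eq:rule}
\cR_\mu=\Big\{k:\ U\le\sum_{l=1}^K\min\{\varphi(P_k),\varphi(P_l)\}\Big\}.
\end{equation}
The simplest case puts mass $1/r$ at the single cutoff $t=rq/K<1$. This rule counts the number $N$ of metrics with $P_k\le t$. It declares all of them with probability $\min\{1,N/r\}$ and otherwise declares none. We call it the \emph{randomized gate} with quota $r$.

The variables $K\varphi(P_k)/q$ are e-values. The rule (\ref{eq:rule}) is valid because the conditional expectation of $\I\{k\in\cR\}/\max\{|\cR|,1\}$ is at most $\varphi(P_k)$. This constraint on randomized e-value procedures appears in \citet{bai2026}; see also \citet{xu2023} and \citet{bose2026}. We claim no novelty for that mechanism. Our contribution is the exact solution of (\ref{eq:target}).

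\section{A Least Favourable Joint Sampling Distribution}\label{sec:lf}

Fix a scenario $(T,G)$ and a number $\omega\in[0,1]$. Let $G^{-1}(y)=\inf\{t:G(t)\ge y\}$. Choose an ordered list $k_1,\dots,k_T$ of distinct metrics uniformly at random to be the true effects, and set $P_k=1$ for the other metrics. Independently draw $Y\sim\mathcal U(0,1)$ and one of two states. For $j=1,\dots,T$, set
\begin{equation}\label{eq:lf}
P_{k_j}=\begin{cases}
G^{-1}(\omega Y)&\text{in the \emph{aligned} state, of probability }\omega,\\[3pt]
G^{-1}\Big(\omega+(1-\omega)\dfrac{j-1+Y}{T}\Big)&\text{in the \emph{stratified} state, of probability }1-\omega.
\end{cases}
\end{equation}
Call this distribution $\cL_\omega$. Given $\cT$, the $p$-value of every true effect has distribution function $G$, so $\cL_\omega\in\cA(T,G)$. The aligned state spends all of the strongest evidence at once. The stratified state spreads the remaining evidence as evenly as possible, so that the true effects give each other little support.

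For $j=1,\dots,T$, define
\[
r_j=2j-1-\frac{j(j-1)}{T},\qquad c_j=\frac{2j-1}{r_j}.
\]
Then $1=r_1<\dots<r_T=T$. Since $j\le r_j\le 2j-1$, we also have $1\le c_j<2$. Put
\begin{equation}\label{eq:B}
B(t,\omega)=\max\Big\{0,\ \max_{1\le j\le T}\big[r_j(1-\omega)-(2j-1)\bar G(t)\big]\Big\},
\end{equation}
and write $B_s$ for this function in scenario $s$. For $\bo\in[0,1]^J$ and $a>0$, let
\[
\bar\omega=\sum_s\psi_s\omega_s,\qquad
M(\bo)=\sup_{0<t\le1}\frac1t\sum_s\psi_sB_s(t,\omega_s),\qquad
\Gamma(a)=\min_{\bo\in[0,1]^J}\{\bar\omega+aM(\bo)\}.
\]
The minimum exists because $M$ is lower semicontinuous. Taking every $\omega_s=1$ shows that $\Gamma(a)\le1$.

\begin{theorem}\label{thm1}
Let $K\ge1$ and $q\in(0,1)$.
\begin{enumerate}
\item[(a)] For every $\mu\in\cM$, the rule $\cR_\mu$ is valid. In every scenario,
\begin{equation}\label{eq:W}
\pow(\cR_\mu;T,G)=\min_{0\le\omega\le1}\Big\{\omega+\int B(t,\omega)\,\mu(dt)\Big\},
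\end{equation}
and the worst case is attained by $\cL_\omega$ at a minimizing $\omega$.
\item[(b)] For every valid procedure $\cR$, there is one $\mu\in\cM$ such that $\pow(\cR;T,G)\le\pow(\cR_\mu;T,G)$ in all scenarios simultaneously.
\item[(c)] For every design prior, $\Pi=\Gamma(q/K)$. The supremum in (\ref{eq:target}) is attained by some $\cR_\mu$.
\item[(d)] For a single scenario, $\Pi$ is the value at $x=q/K$ of the least concave majorant on $[0,\infty)$ of
\[
f(x)=\max_{1\le j\le T}\{1-c_j\bar G(r_jx)\}.
\]
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm1} in Appendix \ref{app:1}. Problem (\ref{eq:target}) ranges over all decision rules and all distributions on $[0,1]^K$. Part (c) reduces it to a convex minimization with one variable per scenario, and only marginal power curves are needed as inputs.

Part (d) has a direct interpretation. The term $j=1$ is $G(q/K)$, the power of the Bonferroni correction. The $j$th term is guaranteed by the randomized gate with quota $r_j$. That gate multiplies the Bonferroni cutoff by $r_j$, which can be as large as $T$. In exchange, the miss probability at the new cutoff is multiplied by $c_j$, which is always less than 2. The theorem says that combinations of these trade-offs exhaust what a valid procedure can guarantee.

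\section{Minimax Sample Sizes for the FDR and Power}\label{sec:design}

Some experimenters will not let a decision depend on a random number. For them we solve the problem over the larger class of $q$-valid procedures, which contains the closed procedures of \citet{xu2025}. The \emph{hard gate} with quota $j$ declares all metrics with $P_k\le jq/K$ if there are at least $j$ of them, and otherwise declares none. It is the reshaped step-up procedure of \citet{br2008} for a point mass.

\begin{theorem}\label{thm2}
Fix a scenario $(T,G)$.
\begin{enumerate}
\item[(a)] The step-up procedure with critical values $0\le t_1\le\dots\le t_K<1$ has guaranteed power
\[
1-\min_{1\le j\le T}\frac{T\,\bar G(t_j)}{T-j+1}.
\]
\item[(b)] The largest guaranteed power among all nonrandomized $q$-valid procedures is
\[
1-\min_{1\le j\le T}\frac{T\,\bar G(jq/K)}{T-j+1}.
\]
It is attained by the hard gate with a minimizing quota, and this gate is valid.
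\end{enumerate}
\end{theorem}

The value in (b) is the value in (a) for the critical values of BH. Thus, once the scenario is fixed, FDR control under arbitrary dependence costs nothing in guaranteed power relative to BH. The logarithmic correction in BY is not needed for design.

Randomized $q$-valid procedures can exploit the gap between $q$ and $qK_0/K$. The next result limits what they gain.

\begin{theorem}\label{thm3}
Suppose $T_{\max}=\max_sT_s\le K/2$, and put $a=q/(K-T_{\max})$. Let $\Pi^+$ be defined as in (\ref{eq:target}) with the supremum over all $q$-valid procedures. For every $\bo\in[0,1]^J$,
\begin{equation}\label{eq:plain}
\Pi^+\le\bar\omega+\max\{aM(\bo),\ 2q(1-\bar\omega)\}.
\end{equation}
In particular,
\[
(1-2q)\{1-\Gamma(a)\}\ \le\ 1-\Pi^+\ \le\ 1-\Gamma(q/K).
\]
\end{theorem}

Theorems \ref{thm2} and \ref{thm3} are proved in Appendix \ref{app:2}. If the first term of the maximum in (\ref{eq:plain}) is the larger at a minimizer defining $\Gamma(a)$, the factor $1-2q$ can be dropped. The gain is then at most that of replacing $K$ by $K-T_{\max}$.

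We next consider normal statistics. Let $z(t)=\Phi^{-1}(1-t)$. A standardized effect $\delta>0$ and sample size $n$ give the power curve
\begin{equation}\label{eq:normal}
G(t)=\Phi\{\Delta-z(t)\},\qquad\Delta=\delta\sqrt n.
\end{equation}
For $\beta,\tau\in(0,1)$, define
\begin{equation}\label{eq:D}
D(\tau)=\min_{0<v\le1}\Big[z\{\tau v(2-v)\}+z\{\beta(1-v/2)\}\Big].
\end{equation}

\begin{corollary}\label{cor1}
Consider a single scenario with the power curve (\ref{eq:normal}).
\begin{enumerate}
\item[(a)] For all $K$ and $T$, if $\Delta\ge D(qT/K)$, then the randomized gate with quota $Tv(2-v)$ guarantees power $1-\beta$. Here $v$ is a minimizer in (\ref{eq:D}).
\item[(b)] Let $\beta\le1/4$, $T\to\infty$ and $qT/K\to\tau\in(0,0.1]$. For every fixed $\Delta<D(\tau)$, we have $\limsup\Pi<1-\beta$.
\item[(c)] For all $K$ and $T$, a nonrandomized $q$-valid procedure can guarantee power $1-\beta$ if and only if
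\[
\Delta\ge\min_{1\le j\le T}\Big[z(jq/K)+z\{\beta(T-j+1)/T\}\Big].
\]
\end{enumerate}
\end{corollary}

Hence $n=\lceil D(qT/K)^2/\delta^2\rceil$ always suffices, and under the conditions of (b) the constant $D$ cannot be lowered. Among all valid procedures, a single decision threshold with a randomized gate is asymptotically minimax.

The distribution $\cL_\omega$ is generally not jointly normal. The following simple bound shows how much could be saved by assuming joint normality.

\begin{proposition}\label{prop1}
Let $P_k=1-\Phi(Z_k)$, where $(Z_1,\dots,Z_K)$ is jointly normal with unit variances, and let $\beta+q<1$. Suppose a procedure has FDR at most $q$ for all such distributions. Suppose also that it has average power at least $1-\beta$ for every correlation matrix whenever $T$ means equal $\Delta>0$ and the rest are zero. Then
\[
\Delta\ge z\big(q/\lfloor K/T\rfloor\big)+z(\beta+q).
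\]
\end{proposition}

For models without explicit power curves, Algorithm \ref{alg} estimates them by simulation. Each repetition analyzes one metric, so no joint model is simulated.

\begin{algorithm}[ht]
\caption{Minimax Rule and Guaranteed Power at a Sample Size $n$}\label{alg}
\begin{algorithmic}[1]
\For{$s$ in $1{:}J$}
\State Draw $m$ independent values from $G_s$, each by simulating $P_k$ for one randomly chosen true effect
\State Let $\hat G_s$ be their empirical distribution function, and let $r_{sj}$ be $r_j$ for $T=T_s$
\EndFor
\State Let $\{t_i\}$ be the set of all simulated values
\State Over $\mu_i\ge0$ and $\mu_{sij}\ge0$, $1\le j\le T_s$, maximize
\[
\sum_{s,i,j}\psi_s\big[r_{sj}-(2j-1)\{1-\hat G_s(t_i)\}\big]\mu_{sij}
\]
\Statex \quad subject to $\sum_it_i\mu_i\le q/K$, \ $\sum_j\mu_{sij}\le\mu_i$ for all $(s,i)$, \ and $\sum_{i,j}r_{sj}\mu_{sij}\le1$ for all $s$
\State \Return the maximum $\hat\Pi$ and the measure $\hat\mu$ with mass $\mu_i$ at $t_i$
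\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor2}
The rule $\cR_{\hat\mu}$ is valid for every outcome of the simulation. Let $\xi\in(0,1)$ and $\epsilon=\sqrt{\log(2J/\xi)/(2m)}$. With probability at least $1-\xi$,
\[
\sum_s\psi_s\pow(\cR_{\hat\mu};T_s,G_s)\ \ge\ \hat\Pi-2\epsilon\ \ge\ \Pi-4\epsilon .
\]
\end{corollary}

Corollaries \ref{cor1} and \ref{cor2} and Proposition \ref{prop1} are proved in Appendix \ref{app:3}. The error bound in Corollary \ref{cor2} does not depend on $K$, and simulation error has no effect on FDR control.

\section{Examples}\label{sec:ex}

Table \ref{tab} evaluates our formulas for $q=0.05$ and $\beta=0.2$. The first row is a benchmark that assumes independence. It is the large-$K$ requirement for BH with uniform null $p$-values \citep{genovese2002}, namely
\[
\Delta=z\left\{\frac{q\pi(1-\beta)}{1-q(1-\pi)}\right\}+z(\beta),\qquad\pi=T/K.
\]
The last four rows guarantee both criteria under every dependence structure.

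\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & $\pi=0.5$ & $\pi=0.1$ & $\pi=0.01$\\ \hline
BH under independence, $K\to\infty$ & 8.3 & 12.1 & 17.5\\
Lower bound under joint normality (Proposition \ref{prop1}) & 6.9 & 10.6 & 15.7\\ \hline
Minimax, $K\to\infty$ (sufficient for every $K$) & 9.7 & 13.8 & 19.4\\
Nonrandomized minimax, $K\to\infty$ & 12.3 & 16.4 & 22.0\\
BY, $K=10^4$ & 18.0 & 22.0 & 27.4\\
Bonferroni, $K=10^4$ & 27.7 & 27.7 & 27.7\\ \hline
\end{tabular}
\caption{Required values of $n\delta^2$ for the power curve (\ref{eq:normal}).}\label{tab}
\end{table}

The minimax design needs 11\% to 16\% more observations than the independence benchmark. The requirements for BY and Bonferroni are larger, and they diverge as $K\to\infty$ with $\pi$ fixed. For a concrete design, take $K=1000$ and $T=100$. The choice $v=1/2$ gives the quota $75$ and the threshold $\gamma=0.99625$. It suffices to choose $n$ so that a true effect passes this threshold with probability $0.85$.

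Gains are smaller with few metrics. The Optimizely example of \citet{hagar} has $K=5$. With $T=4$ true effects, the gate with quota $r_2=2.5$ uses $\gamma=0.975$ and guarantees power $1-1.2\,\bar G(0.025)$. We use their baseline rates and 10\% lifts, let the null metric be chosen uniformly, and approximate each marginal test as normal. This gives roughly $24{,}400$ visitors per group, compared with the $27{,}956$ they report for Bonferroni. Their own designs are considerably smaller. Those designs bound the FDR on average under one assumed model, whereas (\ref{eq:valid}) must hold for all dependence structures and all sets of null metrics.

\section{Discussion}\label{sec:disc}

We have found the exact power that a valid procedure can guarantee when only marginal power curves are known, together with an optimal rule and a least favourable distribution. This determines the minimax sample size without a model for the dependence between metrics. Theorem \ref{thm2} gives the corresponding answer without randomization, so the value of randomizing can also be computed exactly.

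Three related problems are not solved here. For randomized procedures that are only $q$-valid, Theorem \ref{thm3} gives two-sided bounds but not an exact value. For jointly normal statistics with unknown correlation, a gap remains between Proposition \ref{prop1} and Corollary \ref{cor1}. Finally, our scenarios specify the average power curve of the true effects. Knowing which metrics are the most sensitive could justify metric-specific thresholds, and the least favourable distribution may then be different.

\appendix

\section{Proof of Theorem \ref{thm1}}\label{app:1}

For a procedure $\cR$, define the \emph{share} of metric $k$ at the data vector $\bp$ by
\[
x_k(\bp)=\E_U\left[\frac{\I\{k\in\cR(\bp,U)\}}{\max\{|\cR(\bp,U)|,1\}}\right].
\]
The FDR is the sum of $\E x_k(\bP)$ over the null metrics. We denote the right side of (\ref{eq:W}) by $W(\mu)$.

We use the following form of the minimax theorem of \citet{sion1958}. Let $X$ be compact and convex, and let $Y$ be convex, each in a topological vector space. If a real function $h(x,y)$ is continuous and quasi-convex in $x$, and continuous and quasi-concave in $y$, then $\min_x\sup_yh=\sup_y\min_xh$.

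\subsection{Shares of valid procedures}

\begin{lemma}\label{lem:valid}
For $\mu\in\cM$, the rule $\cR_\mu$ has $x_k(\bp)\le\varphi(p_k)$ and is valid.
\end{lemma}

\begin{proof}
Relabel the metrics so that $y_i=\varphi(p_i)$ is nonincreasing in $i$. The sum in (\ref{eq:rule}) for metric $i$ is $A_i=iy_i+\sum_{l>i}y_l$. With $y_{K+1}=A_{K+1}=0$, we have $A_i-A_{i+1}=i(y_i-y_{i+1})\ge0$. The set of discoveries is $\{1,\dots,i\}$ when $A_{i+1}<U\le A_i$, and it is empty when $U>A_1$. Therefore
\[
x_k\le\sum_{i\ge k}\frac{A_i-A_{i+1}}{i}=y_k.
\]
For a null metric, $\E\varphi(P_k)\le\int\Pr(P_k\le t)\,\mu(dt)\le q/K$.
\end{proof}

\begin{lemma}\label{lem:env}
For every valid procedure there are measurable functions $\varphi_1,\dots,\varphi_K$ and a measure $\mu\in\cM$ of total mass at most one such that
\begin{equation}\label{eq:env}
x_k(\bp)\le\varphi_k(p_k)\quad\text{and}\quad\frac1K\sum_k\varphi_k(t)\le\mu([t,1])\qquad\text{for all }k,\ \bp,\ t.
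\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_k(t)=\sup\{x_k(\bp):p_k\ge t\}$. This function is nonincreasing with values in $[0,1]$. Fix an integer $L$ and $\varepsilon>0$. For $i=1,\dots,L$, choose $\bp^{(i)}$ with $p^{(i)}_k\ge i/L$ and $x_k(\bp^{(i)})\ge\varphi_k(i/L)-\varepsilon$. If $\bP=\bp^{(i)}$ for a uniformly chosen $i$, then $P_k$ is super-uniform. Applying (\ref{eq:valid}) with $k$ as the only null metric gives
\[
\frac1L\sum_{i=1}^L\varphi_k(i/L)\le \frac qK+\varepsilon.
\]
Letting $L\to\infty$ and $\varepsilon\to0$ yields $\int_0^1\varphi_k\le q/K$.

Let $\bar\varphi=K^{-1}\sum_k\varphi_k$. Define $\mu$ by $\mu([0,1])=\bar\varphi(0)$ and $\mu([t,1])=\bar\varphi(t-)$ for $t>0$. Then (\ref{eq:env}) holds, and $\int t\,\mu(dt)=\int_0^1\bar\varphi\le q/K$.
\end{proof}

\subsection{The upper bound on power}

For integers $S$ and $j$, the product $(S-j)(S-j+1)$ is nonnegative. Equivalently,
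\begin{equation}\label{eq:quad}
S^2\ge(2j-1)S-j(j-1),\qquad\text{with equality if }S\in\{j-1,j\}.
\end{equation}

\begin{lemma}\label{lem:upper}
If a procedure satisfies (\ref{eq:env}) for some $\mu\in\cM$, its average power under $\cL_\omega$ is at most $\omega+\int B(t,\omega)\,\mu(dt)$.
\end{lemma}

\begin{proof}
We may assume $\omega<1$. Let $\E'$ denote expectation in the stratified state, and let $S(t)$ be the number of true effects with $P_k\le t$. Since $P_{k_1}\le\dots\le P_{k_T}$,
\begin{equation}\label{eq:odd}
\sum_{j=1}^T(2j-1)\I\{P_{k_j}\le t\}=S(t)^2.
\end{equation}
We claim that
\begin{equation}\label{eq:second}
\frac{1-\omega}{T}\,\E'S(t)^2=B(t,\omega).
\end{equation}
Put $y=T\{G(t)-\omega\}/(1-\omega)\le T$. The $j$th term in (\ref{eq:B}) equals $(1-\omega)\{(2j-1)y-j(j-1)\}/T$. If $y\le0$, both sides of (\ref{eq:second}) vanish. Otherwise $S(t)=\#\{j\le T:j-1+Y\le y\}$ has mean $y$ and takes values in $\{\lceil y\rceil-1,\lceil y\rceil\}$. Taking expectations in (\ref{eq:quad}) proves the claim.

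Now let $S=|\cR\cap\cT|$. A sum of $S$ distinct positive odd numbers is at least $S^2$. Also $S=(S^2+SV)/|\cR|$ when $\cR$ is nonempty, and $S\le T$. Averaging over $U$ gives
\begin{equation}\label{eq:key}
\E_US\le\sum_{j=1}^T(2j-1)x_{k_j}(\bP)+T\sum_{k\notin\cT}x_k(\bP).
\end{equation}
Under $\cL_\omega$ the last sum is zero, because the null metrics have $P_k=1$. Each label $k_j$ is uniform on $\{1,\dots,K\}$ and independent of the value $P_{k_j}$. By (\ref{eq:env}) and (\ref{eq:odd}),
\[
\E'S\le\E'\sum_j(2j-1)\mu([P_{k_j},1])=\int\E'S(t)^2\,\mu(dt).
\]
The aligned state contributes at most $\omega$ to average power. The result follows from (\ref{eq:second}).
\end{proof}

\subsection{The matching lower bound}

Call measures $\nu_1,\dots,\nu_T$ an \emph{allocation} of $\mu$ if $\sum_j\nu_j\le\mu$ and $\Lambda=\sum_jr_j\nu_j([0,1])\le1$. The \emph{value} of an allocation is
\begin{equation}\label{eq:value}
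\sum_{j=1}^T\int\{r_j-(2j-1)\bar G(t)\}\,\nu_j(dt).
\end{equation}

\begin{lemma}\label{lem:lower}
The guaranteed power of $\cR_\mu$ is at least the value of any allocation of $\mu$.
\end{lemma}

\begin{proof}
Fix a distribution in $\cA(T,G)$. Given $(\cT,\bP)$, draw a uniformly random subset $\cT'\subseteq\cT$ of size $T$, independently of $U$. Let $S(t)=\#\{k\in\cT':P_k\le t\}$. Average power equals $\E|\cR\cap\cT'|/T$, and $\E S(t)\ge TG(t)$. Since $G(1-)=1$, all true effects have $P_k<1$ almost surely.

For $k\in\cT'$, the sum in (\ref{eq:rule}) is at least $\int_{[P_k,1]}S(t)\,\mu(dt)$. The conditional probability of discovering $k$ is therefore at least
\[
\min\Big\{1,\int_{[P_k,1]}S(t)\,\mu(dt)\Big\}\ \ge\ \sum_j\int_{[P_k,1]}\min\{S(t),r_j\}\,\nu_j(dt).
\]
Indeed, the right side is at most $\Lambda\le1$, and it is also at most the integral on the left. Summing over $k\in\cT'$ gives
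\[
\E|\cR_\mu\cap\cT'|\ge\sum_j\int\E\big[S(t)\min\{S(t),r_j\}\big]\,\nu_j(dt).
\]
For $0\le S\le T$ we have $Sr_j=(2j-1)S-j(j-1)S/T\ge(2j-1)S-j(j-1)$. Together with (\ref{eq:quad}), this shows that the integrand is at least
\[
(2j-1)TG(t)-j(j-1)=T\{r_j-(2j-1)\bar G(t)\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:alloc}
Every $\mu\in\cM$ has an allocation with value $W(\mu)$.
\end{lemma}

\begin{proof}
Set $r_0=0$ and $\ell_0=0$. For $j\ge1$, let $\ell_j(t,\omega)=r_j(1-\omega)-(2j-1)\bar G(t)$. Then $B=\max_{0\le j\le T}\ell_j$. Let $\omega^*$ minimize the continuous convex function $F(\omega)=\omega+\int B(t,\omega)\,\mu(dt)$ on $[0,1]$. Let $j^-(t)$ and $j^+(t)$ be the smallest and largest indices that maximize $\ell_j(t,\omega^*)$.

The $r_j$ increase with $j$. By dominated convergence, the right and left derivatives of $F$ at $\omega^*$ are $1-\int r_{j^-}\,d\mu$ and $1-\int r_{j^+}\,d\mu$, respectively. If $\omega^*<1$, optimality gives $\int r_{j^-}\,d\mu\le1$. The same holds if $\omega^*=1$, since then $j^-\equiv0$. If $\omega^*>0$, optimality also gives $\int r_{j^+}\,d\mu\ge1$. Hence there is $\theta\in[0,1]$ such that the measures
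\[
\nu_j(dt)=\big[(1-\theta)\I\{j^-(t)=j\}+\theta\I\{j^+(t)=j\}\big]\mu(dt),\qquad j=1,\dots,T,
\]
have $\Lambda\le1$, with equality if $\omega^*>0$. They form an allocation. Moreover,
\[
F(\omega^*)=\omega^*+\sum_j\int\ell_j(t,\omega^*)\,\nu_j(dt),
\]
which is $\omega^*(1-\Lambda)$ plus the value (\ref{eq:value}). Finally, $\omega^*(1-\Lambda)=0$.
\end{proof}

\subsection{Completion of the proof}

\emph{Part (a).} Lemma \ref{lem:valid} gives validity and (\ref{eq:env}) with $\varphi_k=\varphi$. By Lemma \ref{lem:upper}, the power of $\cR_\mu$ under $\cL_{\omega^*}$ is at most $W(\mu)$. By Lemmas \ref{lem:lower} and \ref{lem:alloc}, it is at least $W(\mu)$ throughout $\cA(T,G)$. These lemmas also show that
\begin{equation}\label{eq:primal}
\pow(\cR_\mu;T,G)=\text{the maximum of (\ref{eq:value}) over all allocations of }\mu.
\end{equation}

\emph{Part (b).} The measure in Lemma \ref{lem:env} does not depend on the scenario. Apply Lemma \ref{lem:upper}, minimize over $\omega$, and use (a).

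\emph{Part (c).} By (a) and (b),
\[
\Pi=\sup_{\mu\in\cM}\ \min_{\bo\in[0,1]^J}\Big\{\bar\omega+\int\sum_s\psi_sB_s(t,\omega_s)\,\mu(dt)\Big\}.
\]
The expression in braces is continuous and convex in $\bo$. It is affine in $\mu$ and continuous in total variation. Sion's theorem lets us exchange the supremum and minimum. The integrand is nonnegative, and it vanishes at $t=0$ because $\bar G_s(0)=1$ and $r_j\le2j-1$. The supremum of the integral over $\cM$ is therefore $(q/K)M(\bo)$, approached by point masses. This proves $\Pi=\Gamma(q/K)$.

For attainment, Lemma \ref{lem:env} lets us restrict to measures in $\cM$ of mass at most one. They form a weakly compact set. Each $B_s(\cdot,\omega_s)$ is bounded, nondecreasing and right-continuous, so it is upper semicontinuous. Its integral is then weakly upper semicontinuous in $\mu$, and so is the minimum over $\bo$. The supremum is attained.

\emph{Part (d).} The $j$th term of (\ref{eq:B}) is $r_j\{1-c_j\bar G(t)-\omega\}$. Substituting $t=r_jx$ gives
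\[
M(\omega)=\sup_{x>0}\frac{\{f(x)-\omega\}_+}{x}.
\]
Values with $r_jx>1$ do not increase the supremum, since $\bar G$ is zero there. Thus $M(\omega)$ is the smallest nonnegative slope of a line with intercept $\omega$ that lies above $f$. Since $f(0)=0$ and $0\le f\le1$, every affine majorant of $f$ has nonnegative intercept and slope. Those with intercept above one lie above the constant majorant $1$. Hence $\Gamma(x)$ is the infimum of the affine majorants of $f$ at $x>0$, which is its least concave majorant. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{app:2}

Both proofs hide the data from an unfavourable alternative inside a rare event under a null distribution. Scattering small $p$-values over randomly chosen null coordinates is the device used in the sharpness examples of \citet{hommel1983} and \citet{guo2008}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $b=\min_{j\le T}T\bar G(t_j)/(T-j+1)$, with $t_j=jq/K$ in part (b). The term $j=1$ shows that $b\le1$.

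\emph{Lower bounds.} Define $\cT'$ and $S=S(t_j)$ as in Lemma \ref{lem:lower}. Both the step-up procedure and the hard gate with quota $j$ discover at least $S\,\I\{S\ge j\}$ members of $\cT'$. Checking the cases $S\ge j$ and $S\le j-1$ gives
\[
1-\frac{S\,\I\{S\ge j\}}{T}\le\frac{T-S}{T-j+1}.
\]
Taking expectations at a minimizing $j$ shows that power is at least $1-b$. The hard gate makes either no discoveries or at least $j$, so its FDR is at most $K_0t_j/j=qK_0/K$.

\emph{Upper bounds.} We may assume $b>0$. Fix $\varepsilon\in(0,b)$ and put
\[
u_j=G^{-1}\{1-\varepsilon(T-j+1)/T\},\qquad j=1,\dots,T.
\]
These values are nondecreasing and lie in $(0,1)$. Since $G(t_j)<1-\varepsilon(T-j+1)/T$, we have $u_j>t_j$.

Let $\bp$ be any permutation of $(u_1,\dots,u_T,1,\dots,1)$, and let $\cT$ be the positions of the $u_j$. Let $\bP=\bp$ with probability $\varepsilon$. Otherwise let $\bP$ be zero on $\cT$ and one elsewhere. If $j$ is the first index with $u_j>t$, the expected proportion of true effects with $P_k>t$ is $\varepsilon(T-j+1)/T\le\bar G(t)$. If there is no such index, that proportion is zero. So this distribution belongs to $\cA(T,G)$. Any procedure that makes no discovery at $\bp$ thus has guaranteed power at most $1-\varepsilon$.

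The step-up procedure makes no discovery at $\bp$, because $u_j>t_j$ for $j\le T$ and $t_K<1$. For part (b), let $\kappa=\min\{1,\min_jKu_j/j\}$, which exceeds $q$. Suppose all metrics are null. With probability $\kappa$, let $\bP$ be a uniformly random permutation of $(u_1,\dots,u_T,1,\dots,1)$. Otherwise let all coordinates equal one. For $t<1$,
\[
\Pr(P_k\le t)=\kappa\,\#\{j:u_j\le t\}/K\le t.
\]
A nonrandomized procedure that made a discovery at every permutation would have FDR at least $\kappa>q$. A $q$-valid one therefore makes no discovery at some permutation $\bp$. Letting $\varepsilon\uparrow b$ completes both parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $L=1-\bar\omega>0$ and that $M=M(\bo)$ is finite. Taking $t=1$ shows $M>0$. In scenario $s$, use the distribution $\cL_{\omega_s}$.

Given a $q$-valid procedure, apply it after a uniformly random relabelling of the metrics. This preserves $q$-validity. It also preserves power under each $\cL_{\omega_s}$, since these distributions are exchangeable. We may therefore assume that the shares are equivariant under permutations.

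Let $\E'$ denote expectation given the stratified state, so that scenario $s$ has probability $\psi_s(1-\omega_s)/L$ and $T=T_s$. Write $p_1\le\dots\le p_T$ for the values in (\ref{eq:lf}) and $x_1,\dots,x_T$ for their shares. Let $x_0$ be the common share of the coordinates equal to one. By (\ref{eq:key}), the average power $b$ in this state satisfies
\begin{equation}\label{eq:b}
b\le\E'\Big[\sum_j\frac{2j-1}{T}x_j+(K-T)x_0\Big].
\end{equation}

Now let the first $K_0=K-T_{\max}$ metrics be null, and put $\kappa=\min\{1,2LK_0/M\}$. With probability $1-\kappa$, set all coordinates to one. Otherwise draw $(T,p_1,\dots,p_T)$ as under $\E'$. Given these values, draw $I\in\{1,\dots,T+1\}$ with $\Pr(I\le j)=(2j-1)/(2T)$ for $j\le T$. Put $p_I,\dots,p_T$ on distinct, uniformly chosen null metrics. Put $p_1,\dots,p_{I-1}$ on non-null metrics, and put ones elsewhere. There is room because $T\le T_{\max}\le K_0$.

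By (\ref{eq:odd}) and (\ref{eq:second}), each null metric satisfies, for $t<1$,
\[
\Pr(P_k\le t)=\frac{\kappa}{K_0}\E'\frac{S(t)^2}{2T}=\frac{\kappa}{2LK_0}\sum_s\psi_sB_s(t,\omega_s)\le t.
\]
Given $(T,p_1,\dots,p_T)$, an average of $T/2$ of these values are placed on null metrics. The shares do not depend on the placement. Since $2K_0\ge K$, inequality (\ref{eq:b}) gives
\[
q\ge\mathrm{FDR}\ge\kappa\,\E'\Big[\sum_j\frac{2j-1}{2T}x_j+\Big(K_0-\frac T2\Big)x_0\Big]\ge\frac{\kappa b}{2}.
\]
Hence $Lb\le\max\{2qL,\,qM/K_0\}$. Overall power is at most $\bar\omega+Lb$, which proves (\ref{eq:plain}).

At a minimizer defining $\Gamma(a)$, we have $\bar\omega\le\Gamma(a)$. For $q\le1/2$, it follows that
\[
1-\Pi^+\ge\min\{1-\Gamma(a),\,(1-2q)(1-\bar\omega)\}\ge(1-2q)\{1-\Gamma(a)\}.
\]
For $q>1/2$ this bound is trivial. The other bound holds because valid procedures are $q$-valid.
\end{proof}

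\section{Proofs of the Corollaries and Proposition \ref{prop1}}\label{app:3}

\begin{proof}[Proof of Corollary \ref{cor1}]
\emph{Part (a).} Let $r=Tv(2-v)$ and $t=rq/K$. With $\cT'$ and $S=S(t)$ as in Lemma \ref{lem:lower}, the gate discovers at least $S\min\{S,r\}/r$ members of $\cT'$ in conditional expectation. For $0\le S\le T$, both $S^2$ and $Sr$ are at least $2vTS-v^2T^2$. Power is therefore at least
\[
\frac{2G(t)-v}{2-v}=1-\frac{\bar G(t)}{1-v/2}.
\]
This is at least $1-\beta$ when $\Delta\ge z(t)+z\{\beta(1-v/2)\}$.

\emph{Part (b).} In the proof of (\ref{eq:second}), the variance of $S(t)$ is at most its mean. Hence, for $\omega<1$,
\[
B(t,\omega)\le \frac{T\{G(t)-\omega\}_+^2}{1-\omega}+\{G(t)-\omega\}_+.
\]
Define
\[
H(\omega,t)=\omega+\frac{\tau\{G(t)-\omega\}_+^2}{(1-\omega)t}
=\max_{0\le v\le1}\Big[\omega+\frac\tau t\big\{v(2-v)(1-\omega)-2v\bar G(t)\big\}\Big],
\]
using the second expression when $\omega=1$. For $\omega\in(0,1)$, the supremum of $\{G(t)-\omega\}_+/t$ is finite. Since $q/K\to0$, Theorem \ref{thm1}(c) gives $\limsup\Pi\le\sup_tH(\omega,t)$ for every such $\omega$. Moreover, $H(1,t)=1$ and $H(\omega,t)\le\omega+H(0,t)$. It is therefore enough to prove
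\begin{equation}\label{eq:goal}
\min_{0\le\omega\le1}\ \sup_{0<t\le1}H(\omega,t)<1-\beta.
\end{equation}

The function $H$ is continuous and convex in $\omega$. We show that it is quasi-concave in $t$. For $c>0$, the derivative of $G(t)-c\sqrt t$ has the sign of $2\sqrt t\,G'(t)-c$. In terms of $z=z(t)$,
\[
\log\{\sqrt t\,G'(t)\}=\tfrac12\log\{1-\Phi(z)\}+\Delta z-\Delta^2/2.
\]
This is strictly concave in $z$ and tends to $-\infty$ as $z\to\infty$. So $G(t)-c\sqrt t$ first decreases strictly from zero, then possibly increases, and then possibly decreases. For $\omega\ge0$, the set $\{t\in(0,1]:G(t)-\omega\ge c\sqrt t\}$ is thus an interval, which proves quasi-concavity.

Apply Sion's theorem first to $(\omega,t)$ and then to $(\omega,v)$. The left side of (\ref{eq:goal}) equals
\[
\sup_{t,v}\Big[\min\{1,\lambda\}-\frac{\lambda\bar G(t)}{1-v/2}\Big],\qquad\lambda=\frac{\tau v(2-v)}{t}.
\]
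Suppose this supremum is at least $1-\beta$. If $\lambda>1$, increasing $t$ until $\lambda=1$ increases the expression. Values $\lambda<1/2$ cannot contribute. By continuity, the supremum is attained at some $(\lambda,v)\in[1/2,1]\times[0,1]$, with $t=\tau v(2-v)/\lambda\le0.2$. Since $\bar G(0)=1$ and $\bar G(t)>0$, this point has $v>0$ and $\lambda>1-\beta$. Rearranging gives
\[
\Delta\ge z(t)+z(y),\qquad t=\frac{\tau v(2-v)}{\lambda},\quad y=\Big(1-\frac v2\Big)\Big(1-\frac{1-\beta}{\lambda}\Big).
\]

Keep $v$ fixed and let $\lambda$ vary in $(1-\beta,1]$. Then $t\le2/15$, so $z(t)>1.1$. Let $\phi$ be the standard normal density. The derivative of $z(t)+z(y)$ with respect to $\log\lambda$ is
\[
\frac{t}{\phi\{z(t)\}}-\frac{(1-v/2)(1-\beta)}{\lambda\,\phi\{z(y)\}}\le\frac1{z(t)}-\frac38\sqrt{2\pi}<0.
\]
The sum is smallest at $\lambda=1$, where it is at least $D(\tau)$. This contradicts $\Delta<D(\tau)$ and proves (\ref{eq:goal}).

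\emph{Part (c).} Substitute (\ref{eq:normal}) into Theorem \ref{thm2}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Form $L=\lfloor K/T\rfloor$ blocks of $T$ metrics. Let the statistics be identical within each block. Let different blocks and any leftover statistics be independent. Let $X_l\in[0,1]$ be the sum of the shares in block $l$. When all means are zero, $\sum_l\E_0X_l\le q$. So some block has $\E_0X_l\le q/L$.

Give this block mean $\Delta$. By the Neyman--Pearson lemma, $\E X_l\le\Phi\{\Delta-z(q/L)\}$ under the new distribution. Average power is at most the probability of making any discovery, which equals $\E X_l+\mathrm{FDR}$. Hence $1-\beta\le\Phi\{\Delta-z(q/L)\}+q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The first constraint gives $\hat\mu\in\cM$, and hence validity. For the empirical curves, mass to the left of all the $t_i$ contributes nothing to (\ref{eq:W}). Any other mass can be moved left to the nearest $t_i$ without changing (\ref{eq:W}) or increasing $\int t\,\mu(dt)$. By (\ref{eq:primal}) and Theorem \ref{thm1}, the algorithm therefore solves (\ref{eq:target}) for the curves $\hat G_s$.

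The set of allocations does not depend on $G$, and every allocation has $\sum_j(2j-1)\nu_j([0,1])\le2\Lambda\le2$. By (\ref{eq:primal}), for every $\mu\in\cM$,
\[
|\pow(\cR_\mu;T_s,G_s)-\pow(\cR_\mu;T_s,\hat G_s)|\le2\sup_t|G_s(t)-\hat G_s(t)|.
\]
The inequality of \citet{massart1990} states that $\Pr(\sup_t|G_s-\hat G_s|>\epsilon)\le2e^{-2m\epsilon^2}$. With probability at least $1-\xi$, all $J$ suprema are at most $\epsilon$. On that event, apply the last display to $\hat\mu$ and to a measure attaining $\Pi$.
\end{proof}

\end{document}
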